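\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm,a4wide}

\newtheorem{theo}{Theorem}
\newtheorem{lemma}[theo]{Lemma}
\newtheorem{cor}[theo]{Corollary}

\newcommand{\R}{\mathbb{R}}
\newcommand{\p}{\mathbb{P}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\1}{\mathbf{1}}
\newcommand{\dd}{\mathrm{d}}
\newcommand{\D}{\mathfrak{D}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cW}{\mathcal{W}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cI}{\mathcal{I}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\Hel}{\mathsf{H}}
\newcommand{\Id}{\mathrm{Id}}
\newcommand{\eps}{\varepsilon}

\title{Asymptotic equivalence of the Cox model with a monotone baseline hazard and Gaussian white noise}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
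We compare the Cox regression model with a monotone baseline hazard to a Gaussian white noise model in Le Cam's distance. For hazards with modulus of continuity $\omega$, the two experiments are globally asymptotically equivalent if and only if $\omega(0+)=0$. Monotonicity thus removes the usual smoothness threshold $1/2$. For every H\"older exponent $\alpha\in(0,1]$, the distance is of exact order $n^{-\alpha/(4\alpha+2)}$. Locally, the Gaussian experiment consists of a one-dimensional white noise for the hazard and an independent normal vector for the regression parameter. As an application, we find the minimax separation rate for testing a parametric baseline hazard against monotone alternatives.
\end{abstract}

\section{Introduction}

In a survival study, the event time $X$ of a subject with covariates $Z\in\R^d$ may be hidden by a censoring time $C$. The data are $n$ independent copies of $(T,\Delta,Z)$, where $T=\min(X,C)$ and $\Delta=\1_{\{X\le C\}}$. In the model of Cox \cite{Cox}, the conditional hazard of $X$ is
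\[
\lambda_\theta(t|z)=\lambda(t)\,e^{\beta'z},\qquad \theta=(\beta,\lambda),
\]
with an unknown vector $\beta$ and an unknown baseline hazard $\lambda$.

When the risk is known to decrease with time, $\lambda$ can be estimated without tuning parameters. Such estimators are studied in \cite{CC,LN,LM}. Durot and Musta \cite{DM} proved a central limit theorem for the $L_p$-error of the Grenander-type estimator and based a goodness of fit test on it. Their main obstacle was that the general theory of \cite{Durot} needs a Gaussian embedding, which was not available for the Breslow estimator. They approximated the increments of that estimator instead, and showed that the terms due to $\beta$ and to the random risk sets do not affect their limit. On the other hand, several results on inference for monotone functions are formulated directly in Gaussian white noise; see for example \cite{Dumbgen,Wellner}. It is natural to ask whether the Cox model can be replaced by a Gaussian model once and for all, for every estimation and testing problem.

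The precise form of this question is asymptotic equivalence in the sense of Le Cam \cite{LeCam}. Equivalence to white noise was proved for regression in \cite{BL} and for density estimation in \cite{Nussbaum}, under H\"older smoothness larger than $1/2$. It fails at smoothness $1/2$ \cite{BZ}. For H\"older densities with exponent $\alpha\in(1/2,1]$ that are bounded away from zero, the distance has order $n^{-(2\alpha-1)/(4\alpha+2)}$ \cite{RSH}. Brown, Carter, Low and Zhang \cite{BCLZ} proved equivalence for densities and Poisson intensities under compactness in the Besov spaces $B^{1/2}_{2,2}$ and $B^{1/2}_{4,4}$. One can check that monotone H\"older classes satisfy their conditions only when $\alpha>1/3$. We know of no equivalence theorem in the literature for the Cox model, or for rougher monotone classes.

We show that, for monotone hazards, continuity is the exact condition. Any modulus of continuity that vanishes at zero, however slowly, gives global equivalence, and any other modulus does not. For H\"older moduli we determine the order of the distance. The proof first reduces the Cox model to a Poisson process and an independent normal vector. It then controls the distance from the Poisson process to white noise through the $L_4$-error of a Grenander estimator.

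Section~\ref{sec:notation} introduces the experiments and the assumptions. Section~\ref{sec:main} states the main results and explains how they are obtained, and Section~\ref{sec:test} applies them to goodness of fit testing. All proofs are in Section~\ref{sec:proofs}.

\section{Notation and assumptions}
\label{sec:notation}

Time is scaled so that the study ends at $1$. We assume that $X$ and $C$ are conditionally independent given $Z$, and that
\begin{itemize}
\item[(A1)] $0<C\le 1$ and $\p(C=1)>0$;
\item[(A2)] $Z$ is bounded and has a nonsingular covariance matrix.
\end{itemize}
The case $d=0$ is allowed. Otherwise the law of $(C,Z)$ is arbitrary: $C$ may depend on $Z$, and neither needs a density. This law plays the role of a design. It is fixed, and the Markov kernels below may depend on it.

Fix $0<a<b$, a nonempty compact set $\mathcal B\subset\R^d$, and a nondecreasing function $\omega:(0,1]\to(0,\infty)$ such that $\omega(u)/u$ is nonincreasing. The parameter set is $\Theta=\mathcal B\times\cM$, where
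\[
\cM=\big\{\lambda:[0,1]\to[a,b]\ :\ 0\le\lambda(s)-\lambda(t)\le\omega(t-s)\text{ for all }s<t\big\}.
\]
The choice $\omega\equiv b-a$ gives all nonincreasing hazards with values in $[a,b]$. We write $\|\theta-\theta_0\|=|\beta-\beta_0|+\|\lambda-\lambda_0\|_2$. For large $n$, define $h_n$, $\eps_n$ and $R_n$ by
\[
nh_n\,\omega(h_n)^2=1,\qquad \eps_n=\omega(h_n),\qquad
R_n=\eps_n+\int_{h_n\wedge n^{-1}}^{h_n}\frac{\omega(u)}{u}\,\dd u .
\]
Thus $\eps_n$ is the usual pointwise rate of estimation under the modulus $\omega$. Since $\omega(u)\ge u\,\omega(1)$, we have $h_n\to0$ and $\eps_n\to\omega(0+)$. Moreover,
\begin{equation}
\label{eq:rates}
\eps_n\ge(\omega(1)/n)^{1/3},\qquad nh_n\ge\omega(1)^{-2},\qquad
\eps_n\le R_n\le\eps_n\big(1+2\log_+(1/\eps_n)\big).
\end{equation}

A Markov kernel $M$ from $\cE=(P_\theta)$ to $\cF=(Q_\theta)$ has \emph{error} $\sup_A|MP_\theta(A)-Q_\theta(A)|$ at $\theta$. The Le Cam distance $\D(\cE,\cF;\Theta')$ is the infimum of the numbers $\eta$ for which there are kernels in both directions with error at most $\eta$ on $\Theta'$. For any decision problem with loss in $[0,1]$, the Bayes risks of the two experiments differ by at most $\D$, and so do the minimax risks. Two sequences of experiments are asymptotically equivalent if their distance tends to zero.

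Let $\cE_n$ be the Cox experiment, in which $(T_i,\Delta_i,Z_i)$, $i\le n$, are observed. Define a measure $\nu$ on $[0,1]\times\{0,1\}\times\R^d$ by
\[
\nu(\dd t,\{1\},\dd z)=\p(C\ge t,Z\in\dd z)\,\dd t,\qquad
\nu(\dd t,\{0\},\dd z)=\p(C\in\dd t,Z\in\dd z).
\]
One observation has $\nu$-density
\[
p_\theta(t,\delta,z)=\lambda_\theta(t|z)^\delta\exp\Big(-\int_0^t\lambda_\theta(s|z)\,\dd s\Big),
\]
which is bounded and bounded away from zero, uniformly in $\theta$. Let $\cG_n$ be the experiment in which we observe
\[
\dd Y=2\sqrt{p_\theta}\,\dd\nu+n^{-1/2}\,\dd W,
\]
where $W$ is a Gaussian white noise with control measure $\nu$.

We also need two local experiments. Given a centre $\theta_0=(\beta_0,\lambda_0)\in\Theta$, put
\[
\Phi(t)=\E_{\theta_0}\big[\1_{\{T\ge t\}}e^{\beta_0'Z}\big].
\]
Let $e(t)$ and $V(t)$ be the mean and the covariance matrix of $Z$ under $\p_{\theta_0}$, reweighted by $\1_{\{T\ge t\}}e^{\beta_0'Z}/\Phi(t)$. The information matrix of the partial likelihood is $\cI=\int_0^1V\Phi\lambda_0\,\dd t$. Uniformly in $\theta_0$, the function $\Phi$ is bounded away from zero, $e$ has bounded variation, and $\cI$ is positive definite (see \eqref{eq:nondeg} below). For $\theta\in\Theta$ write
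\[
\gamma=\beta-\beta_0,\qquad f_\theta(t)=\lambda(t)\exp\{\gamma'e(t)\}.
\]
In the experiment $\cW_n$ we observe, independently,
\begin{equation}
\label{eq:W}
\dd Y(t)=2\sqrt{\Phi(t)f_\theta(t)}\,\dd t+n^{-1/2}\,\dd W(t),\quad t\in[0,1],
\qquad\text{and}\qquad \tilde\beta\sim N\big(\beta,(n\cI)^{-1}\big),
\end{equation}
where $W$ is now a Brownian motion. The experiment $\cP_n$ is the same, except that $Y$ is replaced by a Poisson process with intensity $n\Phi f_\theta$.

The symbols $\lesssim$, $\asymp$ and $O(\cdot)$ hide constants that depend only on $a,b,\mathcal B,\omega$, the law of $(C,Z)$, and any constant $K$ named in the statement. All bounds are for sufficiently large $n$, uniformly in $\theta$ and $\theta_0$.

\section{Main results}
\label{sec:main}

Our main theorem holds on the whole parameter set.

\begin{theo}
\label{th:global}
Under (A1) and (A2),
\[
\sqrt{\eps_n}\ \lesssim\ \D(\cE_n,\cG_n;\Theta)\ \lesssim\ \sqrt{R_n}.
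\]
In particular, $\cE_n$ and $\cG_n$ are asymptotically equivalent if and only if $\omega(0+)=0$. If $\omega(u)=Lu^\alpha$ with $0<\alpha\le1$, then
\[
\D(\cE_n,\cG_n;\Theta)\asymp n^{-\alpha/(4\alpha+2)}.
\]
\end{theo}

The two bounds have the same order whenever $\int_0^h\omega(u)u^{-1}\dd u\lesssim\omega(h)$. For other moduli, such as $\omega(u)=1/\log(e/u)$, they may differ by a factor $\sqrt{\log(1/\eps_n)}$, and we do not determine the exact order.

Suppose that $\omega(0+)=0$. Then every estimator in one experiment has a randomized counterpart in the other whose law is the same, up to $o(1)$ in total variation, uniformly in $\theta$. So a limit law for the $L_p$-error, with any centring and scaling, is attainable in both experiments or in neither. This is a statement about the set of all procedures. It does not identify the counterpart of a given estimator.

The data locate $\theta$ to within $O(n^{-1/3})$ (Lemma~\ref{le:pilot}). On neighbourhoods of that size the Gaussian model takes a simpler form.

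\begin{theo}
\label{th:local}
For every $K>0$ and $\theta_0\in\Theta$,
\[
\D\big(\cE_n,\cW_n;\{\theta\in\Theta:\|\theta-\theta_0\|\le Kn^{-1/3}\}\big)\lesssim\sqrt{R_n}.
\]
\end{theo}

If $\beta$ is known, the time change $s=\int_0^t\Phi$ turns \eqref{eq:W} into the standard white noise model with the monotone drift $2\sqrt\lambda$. Censoring and covariates then only set the clock. An unknown $\beta$ adds a $d$-dimensional nuisance to the drift, about which $\tilde\beta$ gives independent information.

The proof has two main parts. The first removes the dependence caused by the risk sets. It needs no continuity, so it also describes the model when Gaussian equivalence fails. Put
\[
\Theta_n(\theta_0,\rho)=\big\{\theta\in\Theta:\ \|\theta-\theta_0\|\le\rho,\ |\beta-\beta_0|\le n^{-1/2}\log n\big\}.
\]

\begin{lemma}
\label{le:cox}
For $n^{-2/5}\le\rho\le n^{-1/4}$,
\[
\D\big(\cE_n,\cP_n;\Theta_n(\theta_0,\rho)\big)\lesssim\sqrt n\,\rho^2+\sqrt\rho .
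\]
On the subset where $\beta=\beta_0$, the term $\sqrt\rho$ can be omitted.
\end{lemma}

For $\rho\asymp n^{-1/3}$ the bound is $n^{-1/6}$. The idea is to place the failure times between two Poisson processes with almost equal intensities. Low and Zhou \cite{LZ} compare a sample with two Poisson processes in a similar way. Here the comparison is made by thinning along the risk sets. We must also show that the partial likelihood score is nearly normal \emph{conditionally on the whole Poisson process}, and nearly sufficient for the remaining data. The resulting kernel from $\cE_n$ to $\cP_n$ uses the law of $(C,Z)$ only through $\Phi$ and $\cI$.

The second part compares the Poisson process with white noise. Let $\|v\|_{BV}$ be the sum of the supremum norm and the total variation of $v$.

\begin{theo}
\label{th:poisson}
Let $w$ be a known measurable function with $1/K\le w\le K$. Consider a Poisson process on $[0,1]$ with intensity $nwf$, and the process $\dd Y=2\sqrt{wf}\,\dd t+n^{-1/2}\dd W$. Their Le Cam distance is $O(\sqrt{R_n})$ on the set
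\[
\{f=\lambda+v:\ \lambda\in\cM,\ \|v\|_{BV}\le Kn^{-1/3}\},
\]
and it is at least a constant multiple of $\sqrt{\eps_n}$ on $\cM$.
\end{theo}

Together with the Poissonization result in \cite[Remark~3]{LZ}, this also shows that density estimation over the densities in $\cM$ is asymptotically equivalent to white noise whenever $\omega(0+)=0$.

For the upper bound we apply the quantile transformations of \cite{BCLZ} to the ratio of $f$ to a pilot estimator $\hat\lambda$. As in \cite{RSH}, the cost of localization is $n\|\hat\lambda-\lambda\|_4^4$. A monotone function can be steep only on a small set, and the Grenander estimator adapts to this. We show that it reduces the cost to $O(\eps_n)$ for every $\omega$. For the lower bound we follow \cite{BZ,RSH} in comparing Bayes risks, using about $1/\eps_n$ independent tests. In each test the skewness of the Poisson likelihood changes the risk by an amount of order $\eps_n$. These changes add up to $\sqrt{\eps_n}$ standard deviations.

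\section{A goodness of fit test}
\label{sec:test}

The test in \cite{DM} measures the $L_1$-distance between a monotone estimator and a fitted Weibull hazard. We can now say how small a departure in that distance can be detected by any test.

Let $\cH\subset\cM$ be a family that can be covered by $O(u^{-k})$ balls of radius $u$ in $L_2$, for some $k$ and all $u\in(0,1)$. Assume that it contains a continuously differentiable $\lambda_*$ with $a<\lambda_*<b$ and $-\omega(1)<\lambda_*'<0$ on $[0,1]$. Typical examples are decreasing Gompertz hazards, and decreasing Weibull hazards evaluated at $t+t_0$ with $t_0>0$, with parameters in a compact set. With $\beta\in\mathcal B$ unknown, consider
\[
H_0:\ \lambda\in\cH\qquad\text{against}\qquad
H_1:\ \lambda\in\cM,\quad \inf_{\bar\lambda\in\cH}\|\lambda-\bar\lambda\|_1\ge r_n .
\]

\begin{cor}
\label{cor:test}
Suppose that $\omega(0+)=0$. In the Cox model, the minimax sum of the two error probabilities tends to $0$ if $n^{2/5}r_n\to\infty$, and to $1$ if $n^{2/5}r_n\to0$.
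\end{cor}

The separation rate $n^{-2/5}$ does not depend on $\omega$, and it is faster than the rate $n^{-1/3}$ of the Grenander-type estimator. The test transforms the data into \eqref{eq:W} and compares about $n^{2/5}$ local averages with the null family. After that transformation, only standard Gaussian arguments \cite{IS} are needed.

\section{Auxiliary results and proofs}
\label{sec:proofs}

We write $\Hel^2(P,Q)=\int(\sqrt{\dd P}-\sqrt{\dd Q})^2$ and use the following standard facts.
\begin{itemize}
\item The total variation distance is at most $\Hel$, and $\Hel^2$ is at most the Kullback--Leibler divergence.
\item For Poisson processes with intensities $f$ and $g$, $\Hel\le\|\sqrt f-\sqrt g\|_2$. For white noise at level $n^{-1/2}$ with drifts $f$ and $g$, $\Hel\le\sqrt n\|f-g\|_2$.
\item Two Gaussian shift experiments with the same noise level are equivalent if their drifts correspond under a translation and a linear isometry.
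\item Each of our experiments with size $n_1+n_2$ is equivalent to the product of those with sizes $n_1$ and $n_2$.
\end{itemize}
The passage from local to global kernels is Nussbaum's sample splitting \cite{Nussbaum}, in the following form.

\begin{lemma}
\label{le:split}
Let $S$ be finite. Suppose that for each $s\in S$ and $i=1,2$ there are kernels from $\cE^i$ to $\cF^i$ and back, with errors at most $\eta(\theta,s)$ at $\theta$. Suppose that each of $\cE^1$ and $\cF^2$ admits an $S$-valued statistic $\hat s$ with $\sup_\theta\E_\theta\eta(\theta,\hat s)\le\eta$. Then the distance between $\cE^1\otimes\cE^2$ and $\cF^1\otimes\cF^2$ is at most $2\eta$.
\end{lemma}

\begin{proof}
Keep the observation from $\cE^1$ and use it to select the kernel for the second factor. By independence, $\cE^1\otimes\cE^2$ and $\cE^1\otimes\cF^2$ are at distance at most $\eta$. Next keep the observation from $\cF^2$ and treat the first factor in the same way.
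\end{proof}

\subsection{Proof of Theorem \ref{th:poisson}}

For a function $r$ on $[0,1]$ and a dyadic interval $I$, let $r_I$ be the average of $r$ on $I$. Let $d_I$ be half the difference between its averages on the left and right halves of $I$, and put $s_k(r)=\sum_{|I|=2^{-k}}d_I^2$. Let $r^{(k)}$ be the function equal to $r_I$ on each $I$ of length $2^{-k}$. Then
\[
\|r^{(k+1)}\|_4^4-\|r^{(k)}\|_4^4=\sum_{|I|=2^{-k}}|I|\,(6r_I^2d_I^2+d_I^4),
\]
and summing over $k$ gives
\begin{equation}
\label{eq:four}
\sum_I|I|\,(r_I^2d_I^2+d_I^4)\le\|r\|_4^4 .
\end{equation}

\begin{lemma}
\label{le:haar}
Let $f=1+r$ with $1/K\le f\le K$, and let $n\ge1$ be real. Between a Poisson process with intensity $nf$ and the process $\dd Y=2\sqrt f\,\dd t+n^{-1/2}\dd W$ there are kernels in both directions, not depending on $f$, with squared error
\[
\lesssim\ \frac1n+n\|r\|_4^4+\sum_{k\ge0}\min(1,n2^{-k})\,s_k(r).
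\]
\end{lemma}

\begin{proof}
We use two inequalities from \cite{BCLZ} (Theorem~4, and Theorem~5 in the form of their display (3.7)). Let $U$ be uniform on $[-1/2,1/2)$ and independent of $N$, and let $x\in\R$.
\begin{itemize}
\item[(a)] If $N$ is Poisson with mean $\mu$ and $G=2\,\mathrm{sgn}(N+U)|N+U|^{1/2}$, then
\[
\Hel^2(G,N(x,1))\lesssim\mu^{-1}+(2\sqrt\mu-x)^2 .
\]
\item[(b)] Let $F_m$ be the distribution function of $\mathrm{Bin}(m,1/2)+U$, where $m\ge0$. If $N\sim\mathrm{Bin}(m,p)$ and $G$ is the standard normal quantile of $F_m(N+U)$, then
\[
\Hel^2(G,N(x,1))\lesssim(2p-1)^2+m(2p-1)^4+\big(\sqrt m\,(2p-1)-x\big)^2 .
\]
\end{itemize}
In both cases $N$ can be recovered from $G$, given $m$ in (b).

Choose $J$ with $n\le2^J<2n$. Replace $f$ by $f^{(J)}$ in the Poisson model and $\sqrt f$ by $(\sqrt f)^{(J)}$ in the Gaussian model. The squared Hellinger cost is of order at most
\[
n\|r-r^{(J)}\|_2^2=\sum_{k\ge J}n2^{-k}s_k(r).
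\]
In the Poisson model, the counts $N_I$ with $|I|\ge2^{-J}$ are now sufficient. In the Gaussian model, the coefficients of $\sqrt n\,\dd Y$ on the constant function and on the normalized Haar functions $\varphi_I$, $|I|>2^{-J}$, are sufficient. They are independent with unit variance. Write $2\sqrt f=2+r+q$, where $|q|\le r^2$. The mean of the coefficient on $\varphi_I$ is
\[
x_I=\sqrt{n|I|}\,d_I+\sqrt n\,\langle q,\varphi_I\rangle .
\]

Apply (a) to the total count. Then, from coarse to fine, apply (b) to the count in the left half of each $I$. Here $m=N_I$ and $2p-1=d_I/f_I$. The counts can be recovered from the transformed variables, so one Hellinger bound gives kernels in both directions.

The total count contributes $O(n^{-1}+n\|r\|_2^4)$. Suppose that we append the variable attached to $I$, and that its conditional law is at Hellinger distance $\Hel_I$ from $N(x_I,1)$. Let $g$ and $g^*$ be the joint densities of the earlier variables in the two models. The squared Hellinger distance increases by $\int\sqrt{gg^*}\,\Hel_I^2\le(\E\Hel_I^4)^{1/2}$. The count $N_I$ is Poisson with mean $\mu_I=n|I|f_I$, so $\E(\sqrt{N_I}-\sqrt{\mu_I})^4\lesssim1$ and $\E N_I^2\le(\mu_I+1)^2$. Since $|f_I^{-1/2}-1|\lesssim|r_I|$, (b) gives
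\[
(\E\Hel_I^4)^{1/2}\lesssim d_I^2+n|I|\,(d_I^4+r_I^2d_I^2)+n\langle q,\varphi_I\rangle^2 .
\]
Sum over $I$, using \eqref{eq:four} and $\sum_I\langle q,\varphi_I\rangle^2\le\|r\|_4^4$.
\end{proof}

The next lemma is where monotonicity matters most. Its proof starts from the familiar combination of the min--max formula and Doob's inequality; see for example \cite{Zhang}.

\begin{lemma}
\label{le:gren}
In both experiments of Theorem~\ref{th:poisson} there is an estimator $\hat\lambda$, with values in a finite subset of $\cM$, such that $\E\|\hat\lambda-\lambda\|_4^4\lesssim\eps_n/n$ whenever $f=\lambda+v$ as in that theorem.
\end{lemma}

\begin{proof}
For the Poisson process $N$, put $A(t)=\int_0^t\dd N/(nw)$ and $g=\lambda$. In the Gaussian model, put $A(t)=\int_0^t\dd Y/(2\sqrt w)$ and $g=\sqrt\lambda$. In both cases $g$ is bounded and nonincreasing, with modulus at most $K_1\omega$ for a constant $K_1$, and
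\[
A(t)=\int_0^t(g+\bar v)\,\dd s+M(t),\qquad \|\bar v\|_\infty\lesssim n^{-1/3}.
\]
The process $M$ is centred with independent increments, and an increment of length $x$ has fourth moment $O(x^2n^{-2}+xn^{-3})$. Write $h=h_n$. On $[h,1-h]$ define the Grenander estimator
\[
\hat g(t)=\inf_{u<t}\ \sup_{s\ge t}\ \frac{A(s)-A(u)}{s-u},
\]
and extend it by constants to $[0,h]$ and $[1-h,1]$.

Let $t\in[h,1-h]$ and $h\le x\le t$. Taking $u=t-x$ gives
\[
\hat g(t)-g(t)\le g(t-x)-g(t)+\|\bar v\|_\infty+\sup_{s\ge t}\frac{|M(s)-M(t-x)|}{s-t+x}.
\]
Apply Doob's inequality on the blocks $2^jx\le s-t+x<2^{j+1}x$. Since $nx\gtrsim1$, we obtain
\begin{equation}
\label{eq:point}
\E(\hat g(t)-g(t))_+^4\lesssim(g(t-x)-g(t))^4+(nx)^{-2}+n^{-4/3}.
\end{equation}
Put $x_j=2^jh$. Let $j(t)$ be the largest $j$ for which $x_j\le t$ and
\[
g(t-x_j)-g(t)\le K_1(nx_j)^{-1/2}.
\]
The index $j=0$ qualifies, because $\omega(h)=(nh)^{-1/2}$. If $j(t)=j$, then one of the two conditions fails for $j+1$. Monotonicity gives $\int_x^1(g(t-x)-g(t))\,\dd t\lesssim x$. By Markov's inequality, the set $\{t:j(t)=j\}$ therefore has measure $O(x_j\sqrt{nx_j})$. Using \eqref{eq:point} with $x=x_{j(t)}$, and then \eqref{eq:rates}, we get
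\[
\int_h^{1-h}\E(\hat g-g)_+^4\,\dd t\lesssim n^{-4/3}+\frac1n\sum_{j\ge0}(nx_j)^{-1/2}\lesssim\frac{\eps_n}{n}.
\]
The negative part is treated in the same way, taking $s=t+x$. The choice $x=h$ shows that the fourth moment of the error is $O(\eps_n^4)$ at $h$ and $1-h$, and hence on the two boundary intervals. Their contribution is $O(h\eps_n^4)=O(\eps_n^2/n)$.

Finally, truncate $\hat g$ to the known bounds on $g$, and square it in the Gaussian case. Let $\hat\lambda$ be a nearest point to the result in a finite $n^{-1}$-net of $\cM$ in $L_4$.
\end{proof}

\begin{proof}[Proof of the upper bound in Theorem \ref{th:poisson}]
Fix $\lambda_0\in\cM$, and let $A=\int_0^1w\lambda_0\asymp1$. Make the bi-Lipschitz time change $\tau(t)=A^{-1}\int_0^tw\lambda_0$. The two experiments become those of Lemma~\ref{le:haar}, with $nA$ in place of $n$ and
\[
r=(f/\lambda_0-1)\circ\tau^{-1}.
\]
We bound $s_k(r)$ in two ways. First, $r$ has bounded variation, so $\sum_{|I|=2^{-k}}|d_I|\lesssim1$. H\"older's inequality and \eqref{eq:four} give
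\[
s_k(r)\le\Big(\sum_{|I|=2^{-k}}|d_I|\Big)^{2/3}\Big(\sum_{|I|=2^{-k}}d_I^4\Big)^{1/3}\lesssim\big(2^k\|r\|_4^4\big)^{1/3}.
\]
Since $1/h_n=n\eps_n^2$, it follows that
\[
\sum_{k:\,2^{-k}\ge h_n}s_k(r)\lesssim\big(\eps_n^2\,n\|r\|_4^4\big)^{1/3}\le\eps_n+n\|r\|_4^4 .
\]
Second, $(\lambda/\lambda_0)\circ\tau^{-1}$ has bounded variation and oscillates by $O(\omega(|I|))$ on $I$, while $v/\lambda_0$ has variation $O(n^{-1/3})$. Hence $s_k(r)\lesssim\omega(2^{-k})+n^{-2/3}$, and
\[
\sum_{k:\,2^{-k}<h_n}\min(1,n2^{-k})\,s_k(r)\lesssim R_n+n^{-2/3}\log n\lesssim R_n .
\]
Also $n\|v\|_4^4\lesssim n^{-1/3}\lesssim\eps_n$. So the kernels attached to $\lambda_0$ have squared error
\[
O\big(R_n+n\|\lambda-\lambda_0\|_4^4\big).
\]
Split each experiment into two halves, which amounts to replacing $w$ by $w/2$. Lemma~\ref{le:split}, Lemma~\ref{le:gren} and Jensen's inequality complete the proof.
\end{proof}

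For the lower bound, let $\kappa>0$ and $c_0\in(0,1]$ be small constants, and put $m=\lceil c_0/\eps_n\rceil$. Since
\begin{equation}
\label{eq:mh}
mh_n\le c_0/\omega(1)+h_n,
\end{equation}
the cells $I_j=(j-1)/m+[0,2h_n]$, $j\le m$, are disjoint and contained in $[0,1]$. For $x\in\{0,1\}^m$ define a continuous function $\lambda_x$ with $\lambda_x(0)=b$ as follows. It decreases linearly by $\kappa\eps_n$ on the first half of $I_j$ if $x_j=0$, and on the second half if $x_j=1$. Everywhere else it is locally constant.

The total decrease is $m\kappa\eps_n\le\kappa(1+\omega(1))$. Over an interval of length $u\le h_n$, the decrease is at most $\kappa\eps_nu/h_n\le\kappa\omega(u)$. For $u>h_n$ it is at most
\[
(mu+2)\kappa\eps_n\le\Big(\frac{m\kappa\eps_n}{\omega(1)}+2\kappa\Big)\omega(u).
\]
So $\lambda_x\in\cM$ for small $\kappa$, chosen independently of $c_0$. The next lemma proves the lower bound in Theorem~\ref{th:poisson}.

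\begin{lemma}
\label{le:lower}
If $\kappa$ is small enough, the distance between the two experiments of Theorem~\ref{th:poisson} on $\{\lambda_x\}$ is at least $c_1\eps_n\sqrt m$. The constants $\kappa$ and $c_1>0$ do not depend on $c_0$, and depend on $w$ only through $K$.
\end{lemma}

\begin{proof}
Both experiments are products of binary experiments, one for each cell.

\textbf{Step 1.} Fix a cell. Let $\mu_0\le\mu_1$ be the two possible Poisson intensities on it, and put $u=\log(\mu_1/\mu_0)\ge0$ and $\bar\mu=\sqrt{\mu_0\mu_1}$. The two hazards differ by a tent function of height $\kappa\eps_n$, so
\[
\int\bar\mu u^2\asymp\kappa^2,\qquad A:=\int\bar\mu u^3\asymp\kappa^3\eps_n .
\]
Let $L$ be the likelihood ratio of $x_j=1$ to $x_j=0$, and put $\phi(\tau)=\E_0L^{1/2+i\tau}$. In the Gaussian experiment $\phi$ is real. In the Poisson experiment,
\[
\phi(\tau)=\exp\int\bar\mu\,\big\{e^{i\tau u}-\cosh(u/2)-2i\tau\sinh(u/2)\big\}.
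\]
For $\tau>0$ this equals $|\phi(\tau)|e^{-i\vartheta(\tau)}$, where
\[
\vartheta(\tau)=\int\bar\mu\,\{2\tau\sinh(u/2)-\sin(\tau u)\},\qquad
\tau A/24\le\vartheta(\tau)\lesssim(\tau+\tau^3)A .
\]
Moreover $|\phi|\le1$, and $|\phi|\gtrsim1$ on $[0,1]$.

Let $g(L)=L(L-1)/(1+L)^2$. Differentiating the identity $\int_\R e^{i\tau y}\,\dd\tau/\cosh(\pi\tau)=1/\cosh(y/2)$ gives
\[
g(L)=\sqrt L\int_\R\frac{\tau\sin(\tau\log L)}{\cosh(\pi\tau)}\,\dd\tau,
\qquad\text{so}\qquad
\E_0g(L)=2\int_0^\infty\frac{\tau\,\mathrm{Im}\,\phi(\tau)}{\cosh(\pi\tau)}\,\dd\tau .
\]
This is zero in the Gaussian experiment. In the Poisson experiment, $\mathrm{Im}\,\phi\le0$ up to a point of order $A^{-1/3}$, and the integral beyond that point is $O(A^2)$. The interval $[0,1]$ contributes at most $-cA$ for a constant $c>0$. For small $\kappa$, therefore, $|\E_0g(L)|\gtrsim A$.

Now
\[
g(L)=-\int_0^\infty g''(y)\min(L,y)\,\dd y,\qquad \int_0^\infty(1+y)|g''(y)|\,\dd y<\infty .
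\]
The quantity $\E_0\min(L,y)/(1+y)$ is the Bayes error probability when $x_j=1$ has prior probability $1/(1+y)$. Hence there is a prior on $x_j$ for which the Bayes error probabilities of the two experiments differ by at least $\eta=c\,\eps_n$. Here the constant $c$ includes the factor $\kappa^3$. Since $\eps_n\sqrt m$ is bounded, we may decrease $c$ so that $\eta\sqrt m\le1$.

\textbf{Step 2.} The same experiment has the larger error probability in $k\ge m/2$ of the cells. Put the product of the above priors on these cells and fix $x_j=0$ in the others. Let $p_j$ be the smaller error probabilities, and let $P=\sum p_j$. The task is to guess the $k$ bits, with loss $\chi(\text{number of errors})$. The function $\chi$ rises linearly from $0$ to $1$ on $[P-3\sqrt k,P+3\sqrt k]$ and is constant on either side.

The posterior is a product and $\chi$ is nondecreasing, so the coordinatewise Bayes rule is optimal. Let $B_j$ be independent Bernoulli variables with parameters $p_j+s$, and put $F(s)=\E\chi(\sum B_j)$. The two Bayes risks differ by at least $F(\eta)-F(0)$. With $S_j=\sum_{i\ne j}B_i$,
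\[
F'(s)=\sum_j\E\big[\chi(S_j+1)-\chi(S_j)\big].
\]
For $s\le\eta$, the mean of $S_j$ is within $\sqrt k$ of $P$ and its variance is at most $k/4$. Thus $|S_j-P|\le2\sqrt k$ with probability at least $3/4$, and on that event the increment of $\chi$ is $1/(6\sqrt k)$. So $F'(s)\ge\sqrt k/8$, and the Bayes risks differ by at least $\eta\sqrt k/8$.
\end{proof}

\subsection{Proof of Lemma \ref{le:cox}}

Let $\theta\in\Theta_n(\theta_0,\rho)$. Then $|\gamma|\le\min(\rho,n^{-1/2}\log n)$ and $\|f_\theta-\lambda_0\|_2\lesssim\rho$. For subjects $i$ in the risk set $\{i:T_i\ge t\}$, put
\[
S_t(\beta)=\sum_{j:\,T_j\ge t}e^{\beta'Z_j},\qquad \pi^\beta_t(i)=e^{\beta'Z_i}/S_t(\beta).
\]
Let $\bar Z_t$ and $\bar V_t$ be the mean and the covariance matrix of $Z_i$ under $\pi_t^{\beta_0}$. Call the time $t$ \emph{regular} if
\[
\Big|\frac1n\sum_{i:\,T_i\ge t}g(Z_i)e^{\beta_0'Z_i}-\E_{\theta_0}\big[\1_{\{T\ge t\}}g(Z)e^{\beta_0'Z}\big]\Big|\le K_1\rho
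\]
for every monomial $g$ of degree at most two. Let $A$ be the event that some time is not regular.

The expectations under $\theta$ and $\theta_0$ differ by $O(\rho)$, and the positive and negative parts of the summands are monotone in $t$. Hoeffding's inequality on $O(1/\rho)$ brackets shows that, for a large constant $K_1$,
\[
\p_\theta(A)\lesssim\rho^{-1}e^{-n\rho^2}\lesssim n^{-2}.
\]
At regular times we have, with $\eta=K_2\rho$ for a constant $K_2$,
\begin{equation}
\label{eq:regular}
\Big|\frac{S_t(\beta_0)}{n\Phi(t)}-1\Big|\le\eta,\qquad |\bar Z_t-e(t)|+|\bar V_t-V(t)|\lesssim\rho .
\end{equation}

\textbf{Step 1.} We introduce an auxiliary model. Draw $(C_i,Z_i)$, $i\le n$, from their law. Independently, draw a Poisson process $\Pi$ on $[0,1]\times[0,1+\eta]$ with intensity $n\Phi(t)f_\theta(t)\,\dd t\,\dd y$. Go through its points $(t_k,y_k)$, $k\le N$, in the order of time. A subject is at risk at $t$ if $C_i\ge t$ and the subject has not failed before $t$. A point $(t,y)$ is \emph{accepted} if
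\[
y\le\bar y_t:=\min\{1+\eta,\ S_t(\beta_0)/(n\Phi(t))\}.
\]
At an accepted point one subject fails. This subject is drawn from $\pi_t^\beta$ if $t$ is regular, and from $\pi_t^{\beta_0}$ otherwise.

Let $\alpha_i(t)=\lambda_\theta(t|Z_i)$ be the failure intensity of a subject at risk in the Cox model, and let $\tilde\alpha_i(t)$ be that in the auxiliary model. Both are always bounded and bounded away from zero. At regular times,
\[
\frac{\tilde\alpha_i(t)}{\alpha_i(t)}=e^{\gamma'e(t)}\frac{S_t(\beta_0)}{S_t(\beta)}
=\exp\{\gamma'(e(t)-\bar Z_t)+O(|\gamma|^2)\}=1+O(|\gamma|\rho).
\]
Condition on the $(C_i,Z_i)$ and use the likelihood of a counting process \cite[Section~II.7]{ABGK}. The Kullback--Leibler divergence between the two laws of the failure processes is
\[
\E_\theta\sum_{i=1}^n\int_0^{T_i}\Big(\alpha_i\log\frac{\alpha_i}{\tilde\alpha_i}-\alpha_i+\tilde\alpha_i\Big)\dd t
\lesssim n|\gamma|^2\rho^2+n\,\p_\theta(A)\lesssim\rho^2\log^2n .
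\]
The survival data in the two models are therefore at total variation distance $O(\rho\log n)=O(\sqrt n\rho^2)$. From now on we work in the auxiliary model, whose law we denote by $\tilde\p$. Since $|\tilde\p(A)^{1/2}-\p_\theta(A)^{1/2}|\le\Hel$, we also have $\tilde\p(A)\lesssim\rho^2\log^2n\lesssim\rho$.

\textbf{Step 2.} We prove a conditional normal approximation for the score. If the $k$th point is accepted at a regular time and subject $i$ fails, put $\xi_k=Z_i-\bar Z_{t_k}$ and $V_k=\bar V_{t_k}$. Otherwise put $\xi_k=0$ and $V_k=0$. Let
\[
U=\sum_k\xi_k,\qquad v_k=V(t_k),\qquad J=\sum_kv_k,\qquad B=\sum_k|V_k-v_k| .
\]
Outside $A$, the vector $U$ is the partial likelihood score at $\beta_0$. The matrices $v_k$ and $J$ are functions of $\Pi$. At a regular time, every point with $y_k\le1-\eta$ is accepted. So \eqref{eq:regular} gives
\[
B\lesssim N\rho+\#\{k:y_k>1-\eta\}+N\1_A .
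\]
The variable $N$ is Poisson with mean $O(n)$, so $\tilde\E[N\1_A]\lesssim n\tilde\p(A)+1$. Each entry of $J$ has variance $O(n)$, and $\tilde\E J=(1+\eta)n\int V\Phi f_\theta$. Hence
\begin{equation}
\label{eq:B}
\tilde\E B+\tilde\E|J-n\cI|\lesssim n\rho .
\end{equation}
Let $\sigma^2=n\sqrt\rho$, and let $\zeta\sim N(0,\Id)$ be independent of everything else. We claim that
\begin{equation}
\label{eq:clt}
\text{the law of }(\Pi,\,U+\sigma\zeta)\text{ is within }O(\sqrt\rho)\text{ of }
\mathrm{Law}(\Pi)\otimes N(n\cI\gamma,\ n\cI+\sigma^2\Id)
\end{equation}
in total variation.

Condition on $\Pi$. Let $\phi:\R^d\to[0,1]$ be measurable, possibly depending on $\Pi$. The derivatives of order $j\le3$ of $\phi_\sigma(x)=\E\phi(x+\sigma\zeta)$ are $O(\sigma^{-j})$. Given also the $(C_i,Z_i)$ and the earlier draws, the bounded vector $\xi_k$ has mean $V_k\gamma+O(|\gamma|^2)$ and second moment matrix $V_k+O(|\gamma|)$. Let $g_k\sim N(v_k\gamma,v_k)$ be conditionally independent of each other and of all the other variables. Following Lindeberg, exchange $\xi_k$ for $g_k$ one index at a time, expanding $\phi_\sigma$ around $\sum_{j<k}\xi_j+\sum_{j>k}g_j$. After averaging over $\Pi$, this gives
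\[
\Big|\tilde\E\phi_\sigma(U)-\tilde\E\phi_\sigma\Big(\sum_kg_k\Big)\Big|
\lesssim\tilde\E\Big[\Big(\frac{|\gamma|}\sigma+\frac1{\sigma^2}\Big)(B+N|\gamma|)+\frac N{\sigma^3}\Big].
\]
Given $\Pi$, the sum $\sum g_k$ has law $N(J\gamma,J)$. Replacing $J$ by $n\cI$ changes the expectation of $\phi_\sigma$ by $O((|\gamma|/\sigma+\sigma^{-2})|J-n\cI|)$. By \eqref{eq:B}, the total error is of order at most
\[
\rho^{3/4}\log n+\sqrt\rho+n^{-1/2}\rho^{-3/4}\lesssim\sqrt\rho,
\]
where we used $n^{-2/5}\le\rho\le n^{-1/4}$. This proves \eqref{eq:clt}.

\textbf{Step 3.} We construct the kernel from $\cE_n$ to $\cP_n$. Attach to each observed failure time $t$ an independent height, uniform on $[0,\bar y_t]$. This reproduces the joint law of the survival data and the accepted points. Indeed, the accepted points have constant intensity in $y$ on $[0,\bar y_t]$, and $\bar y_t$ depends only on the risk set.

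Keep the failure times whose height is at most $1-\eta$. Outside $A$, these are exactly the times of the points of $\Pi$ below the level $1-\eta$, which form a Poisson process with intensity $(1-\eta)n\Phi f_\theta$. Add an independent Poisson process with intensity $\eta n\Phi\lambda_0$. The sum is at Hellinger distance of order at most
\begin{equation}
\label{eq:add}
\sqrt n\,\eta\,\|f_\theta-\lambda_0\|_2\lesssim\sqrt n\,\rho^2
\end{equation}
from a Poisson process with intensity $n\Phi f_\theta$.

As second output take $\beta_0+(n\cI)^{-1}(U+\sigma\zeta)$, with $U$ replaced by the partial likelihood score. The replacement matters only on $A$. Deleting $\sigma^2\Id$ from the covariance in \eqref{eq:clt} costs $O(\sigma^2/n)=O(\sqrt\rho)$. So the kernel has error $O(\sqrt n\rho^2+\sqrt\rho)$.

\textbf{Step 4.} For the reverse kernel, consider the experiment that records all the variables of Step~1 and the independent vector $\zeta+\sigma\gamma$. Put $G=U+\sigma(\zeta+\sigma\gamma)$. The likelihood ratio of $\theta$ to $\theta_0$ in this experiment is
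\begin{equation}
\label{eq:LR}
\ell_\theta(\Pi)\exp\Big\{\gamma'G-\tfrac12\sigma^2|\gamma|^2-\sum_k\psi_k\Big\},
\end{equation}
where $\ell_\theta$ is the likelihood ratio of $\Pi$. At a point accepted at a regular time,
\[
\psi_k=\log\sum_i\pi^{\beta_0}_{t_k}(i)\,e^{\gamma'(Z_i-\bar Z_{t_k})}=\tfrac12\gamma'V_k\gamma+O(|\gamma|^3),
\]
and at all other points $\psi_k=0$. By \eqref{eq:regular} and $v_k\ge0$, there is a constant $K_3$ such that, for every outcome,
\[
\sum_k\psi_k\le\Psi:=\tfrac12\gamma'J\gamma+K_3N\rho|\gamma|^2 .
\]
By \eqref{eq:B}, $\tilde\E[\Psi-\sum\psi_k]\lesssim n\rho|\gamma|^2\le\rho\log^2n$.

Replace $\sum\psi_k$ by $\Psi$ in \eqref{eq:LR}. The result is the density of a measure that is bounded above by the law under $\theta$ and has mass at least $1-O(\rho\log^2n)$. This density depends on the observations only through $(\Pi,G)$. The conditional law under $\theta_0$ given $(\Pi,G)$ therefore reconstructs that measure exactly from its $(\Pi,G)$-marginal. Consequently it reconstructs the whole experiment, and in particular the survival data, with error $O(\rho\log^2n)$.

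It remains to simulate $(\Pi,G)$ from $\cP_n$. With $\Sigma=n\cI+\sigma^2\Id$, \eqref{eq:clt} shows that its law is within $O(\sqrt\rho)$ of $\mathrm{Law}(\Pi)\otimes N(\Sigma\gamma,\Sigma)$. To the observed Poisson process add an independent one with intensity $\eta n\Phi\lambda_0$, and give all points independent uniform heights in $[0,1+\eta]$. As in \eqref{eq:add}, this yields $\Pi$ with error $O(\sqrt n\rho^2)$. The vector $\Sigma(\tilde\beta-\beta_0)$ has law $N(\Sigma\gamma,\Sigma(n\cI)^{-1}\Sigma)$, which is within $O(\sqrt\rho)$ of $N(\Sigma\gamma,\Sigma)$. This proves the first assertion.

If $\beta=\beta_0$, then $\tilde\beta$ can be simulated without the data, and $\Pi$ is exactly sufficient by \eqref{eq:LR}. Step~2 is not needed, and the errors in both directions are $O(\sqrt n\rho^2)$. \qed

\subsection{Proof of Theorems \ref{th:global} and \ref{th:local}}

As $t\downarrow0$, the matrix $\E[(1,Z')'(1,Z')\1_{\{C\ge t\}}]$ tends to a nonsingular limit. So there is $t_1>0$ such that
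\begin{equation}
\label{eq:nondeg}
\E\big[(c+\gamma'Z)^2\1_{\{C\ge t\}}\big]\gtrsim|\gamma|^2
\qquad\text{for all }t\le t_1,\ c\in\R,\ \gamma\in\R^d .
\end{equation}
In particular the eigenvalues of $\cI$ are bounded away from zero.

Fix $\theta_0$. For a function $u(t,z)$ define the martingale integral
\[
\cL u(t,\delta,z)=\delta u(t,z)-\int_0^tu(s,z)\lambda_{\theta_0}(s|z)\,\dd s .
\]
Then $\E_{\theta_0}\cL u=0$ and $\E_{\theta_0}(\cL u)^2=\E_{\theta_0}\int_0^Tu(t,Z)^2\lambda_{\theta_0}(t|Z)\,\dd t$. By the definition of $e$, every $q\in L_2[0,1]$ and $\gamma\in\R^d$ satisfy
\begin{equation}
\label{eq:iso}
\big\|\sqrt{p_{\theta_0}}\,\cL\{q+\gamma'(z-e)\}\big\|^2_{L_2(\nu)}=\int_0^1q^2\Phi\lambda_0\,\dd t+\gamma'\cI\gamma .
\end{equation}

\begin{lemma}
\label{le:linear}
We have $\|\sqrt{p_\theta}-\sqrt{p_{\theta_0}}\|_{L_2(\nu)}\asymp\|\theta-\theta_0\|$. If $\|\theta-\theta_0\|\le\rho$ and $q=2(\sqrt{f_\theta/\lambda_0}-1)$, then
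\begin{equation}
\label{eq:linear}
\big\|2(\sqrt{p_\theta}-\sqrt{p_{\theta_0}})-\sqrt{p_{\theta_0}}\,\cL\{q+\gamma'(z-e)\}\big\|_{L_2(\nu)}\lesssim\rho^2 .
\end{equation}
Consequently $\D(\cG_n,\cW_n;\{\theta\in\Theta:\|\theta-\theta_0\|\le\rho\})\lesssim\sqrt n\,\rho^2$.
\end{lemma}

\begin{proof}
The upper bound in the first assertion follows from the formula for $p_\theta$. For the lower bound, note that
\[
\lambda_\theta(t|z)=\frac{p_\theta(t,1,z)}{1-\int_0^tp_\theta(s,1,z)\,\dd s},
\]
and that the denominator is bounded away from zero. Let $\nu_1$ be the part of $\nu$ on $\{\delta=1\}$. Since $\p(C\ge t|Z)$ is nonincreasing in $t$, integration over $[0,t]$ is a bounded operator on $L_2(\nu_1)$. Hence
\[
\|\log(\lambda/\lambda_0)+\gamma'z\|_{L_2(\nu_1)}\lesssim\|p_\theta-p_{\theta_0}\|_{L_2(\nu_1)}\lesssim\|\sqrt{p_\theta}-\sqrt{p_{\theta_0}}\|_{L_2(\nu)} .
\]
By \eqref{eq:nondeg} the left side controls $|\gamma|$. By (A1) it then controls $\|\lambda-\lambda_0\|_2$.

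Next put $u=2(\sqrt{\lambda_\theta(t|z)/\lambda_{\theta_0}(t|z)}-1)$. Then $\int_0^1u^2\,\dd t\lesssim\rho^2$ uniformly in $z$, and
\[
\sqrt{p_\theta/p_{\theta_0}}=(1+\delta u/2)\exp\Big\{-\frac12\int_0^t(u+u^2/4)\lambda_{\theta_0}(s|z)\,\dd s\Big\}.
\]
It follows that $2(\sqrt{p_\theta/p_{\theta_0}}-1)=\cL u+O(\rho\delta|u|+\rho^2)$. Moreover $1+u/2=(1+q/2)e^{\gamma'(z-e)/2}$, so
\[
u=q+\gamma'(z-e)+O(\rho|q|+\rho^2),\qquad \|q\|_2\lesssim\rho .
\]
This proves \eqref{eq:linear}. Finally, $q\sqrt{\Phi\lambda_0}=2\sqrt{\Phi f_\theta}-2\sqrt{\Phi\lambda_0}$. By \eqref{eq:iso}, the Gaussian experiment with the linearized drift is exactly equivalent to $\cW_n$.
\end{proof}

The pilot estimator combines estimation over a net, as in \cite{Birge}, with a one-step correction.

\begin{lemma}
\label{le:pilot}
Let $n/3\le n_1\le n$. In both $\cE_{n_1}$ and $\cG_{n_1}$ there is an estimator $\hat\theta$, with values in a finite subset of $\Theta$, such that $\theta\in\Theta_n(\hat\theta,K_1n^{-1/3})$ with probability $1-O(1/n)$. Here $K_1$ is a constant.
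\end{lemma}

\begin{proof}
Split the experiment into two nearly equal parts. The set $\Theta$ has an $n^{-1/3}$-net whose cardinality has logarithm $O(n^{1/3})$; see \cite[Theorem~2.7.5]{VW}. Let $\theta_0$ maximize the likelihood of the first part over this net, and let $\ell(\theta')$ be the likelihood ratio of $\theta'$ to the true $\theta$. The densities $p_\theta$ are bounded and bounded away from zero. So Lemma~\ref{le:linear} gives, in both experiments,
\[
\E\,\ell(\theta')^{1/2}\le e^{-cn\|\theta'-\theta\|^2},\qquad
\E\,\ell(\theta')^{-1}\le e^{K_2n\|\theta'-\theta\|^2},
\]
with positive constants $c$ and $K_2$. By Markov's inequality, the net point nearest to $\theta$ has $\ell\ge\exp\{-(K_2+1)n^{1/3}\}$, except with probability $e^{-n^{1/3}}$. For large $K_3$, Markov's inequality and a union bound show that no net point farther than $K_3n^{-1/3}$ from $\theta$ reaches this value, with the same exceptional probability.

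Condition on a centre $\theta_0$ with $\|\theta_0-\theta\|\le K_3n^{-1/3}$, and let $\psi=\cL(z-e)$. This function is bounded and has mean zero under $\theta_0$. From the second part compute the sample mean of $\psi$ in the Cox model, and $\int\psi\sqrt{p_{\theta_0}}\,\dd Y$ in the Gaussian model. Their expectations are
\[
\int\psi\,(p_\theta-p_{\theta_0})\,\dd\nu\qquad\text{and}\qquad
2\int\psi\sqrt{p_{\theta_0}}\,(\sqrt{p_\theta}-\sqrt{p_{\theta_0}})\,\dd\nu .
\]
Both equal $\cI\gamma+O(n^{-2/3})$, by Lemma~\ref{le:linear} and the polarized form of \eqref{eq:iso}. Both statistics are sub-Gaussian on the scale $n^{-1/2}$. Multiplying by $\cI^{-1}$ and adding $\beta_0$ therefore gives an estimator within $\frac14n^{-1/2}\log n$ of $\beta$, with probability $1-O(1/n)$. Round it to a finite $n^{-1}$-net of $\mathcal B$, and call the result $\hat\beta$. Take $\hat\theta=(\hat\beta,\lambda_0)$.
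\end{proof}

\begin{proof}[Proof of Theorem \ref{th:global}]
\textbf{Step 1.} We prove the upper bound. Let $n_1=\lfloor n/2\rfloor$ and $n_2=n-n_1$, and fix $\theta_0$. On $\Theta_n(\theta_0,K_1n^{-1/3})$, for $i=1,2$,
\[
\D(\cE_{n_i},\cP_{n_i})\lesssim n^{-1/6},\qquad
\D(\cP_{n_i},\cW_{n_i})\lesssim\sqrt{R_n},\qquad
\D(\cW_{n_i},\cG_{n_i})\lesssim n^{-1/6}.
\]
The first bound is Lemma~\ref{le:cox} and the third is Lemma~\ref{le:linear}. For the second, leave $\tilde\beta$ unchanged and apply Theorem~\ref{th:poisson} with $w=n_i\Phi/n$ and $v=\lambda(e^{\gamma'e}-1)$. This is allowed because $\|v\|_{BV}\lesssim|\gamma|$. By \eqref{eq:rates}, $n^{-1/6}\lesssim\sqrt{R_n}$. We thus have kernels between $\cE_{n_i}$ and $\cG_{n_i}$ whose error at any $\theta\in\Theta$ is at most
\[
O(\sqrt{R_n})+\1\{\theta\notin\Theta_n(\theta_0,K_1n^{-1/3})\}.
\]
Lemmas~\ref{le:split} and~\ref{le:pilot} give the upper bound.

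\textbf{Step 2.} For the lower bound, fix $\beta_0\in\mathcal B$ and restrict the parameter to the points $(\beta_0,\lambda_x)$ of Lemma~\ref{le:lower}. Take the point with $x=0$ as the centre $\theta_0$. We have
\[
\|\lambda_x-\lambda_0\|_2^2\le2mh_n\kappa^2\eps_n^2\le m/n,\qquad m\lesssim n^{1/3}.
\]
So Lemma~\ref{le:cox}, in the case $\beta=\beta_0$, and Lemma~\ref{le:linear} apply with $\rho^2=m/n+n^{-4/5}$. On this subfamily $\tilde\beta$ is ancillary. Lemma~\ref{le:lower} with $w=\Phi$ and the triangle inequality yield
\[
\D(\cE_n,\cG_n;\Theta)\ge c_1\eps_n\sqrt m-K_4\big(m/\sqrt n+n^{-3/10}\big),
\]
where $c_1$ and $K_4$ do not depend on $c_0$. Now $m/\sqrt n=\eps_n\sqrt m\,\sqrt{mh_n}$. By \eqref{eq:mh}, we can fix $c_0$ so small that $K_4m/\sqrt n\le c_1\eps_n\sqrt m/2$ for large $n$. Since $\eps_n\sqrt m\ge\sqrt{c_0\eps_n}\gtrsim n^{-1/6}$, the term $n^{-3/10}$ is negligible. This proves the lower bound.

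The criterion for equivalence follows from \eqref{eq:rates} and $\eps_n\to\omega(0+)$. For $\omega(u)=Lu^\alpha$ we have $R_n\asymp\eps_n\asymp n^{-\alpha/(2\alpha+1)}$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{th:local}]
Combine Theorem~\ref{th:global} with Lemma~\ref{le:linear} for $\rho=Kn^{-1/3}$.
\end{proof}

\subsection{Proof of Corollary \ref{cor:test}}

Put $s_n=n^{2/5}r_n$.

\textbf{Step 1.} Suppose that $s_n\to\infty$. Choose the centre $\theta_0$ by applying Lemma~\ref{le:pilot} to half of the sample. Apply Theorem~\ref{th:local} to the remaining $n_2$ observations. Up to probability $o(1)$, we then observe the process $Y$ in \eqref{eq:W} with size $n_2$, and $\|f_\theta-\lambda\|_\infty\lesssim n^{-1/2}\log n$.

Divide $[0,1]$ into $m=\lceil n^{2/5}\rceil$ equal intervals $I_j$. The coefficients of $\sqrt{n_2}\,\dd Y$ on the normalized functions $\sqrt\Phi\,\1_{I_j}$ form a vector $y=\mu(f_\theta)+\zeta$, where $\zeta\sim N(0,\Id)$ and
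\[
\mu_j(f)=2\sqrt{n_2}\,\Big(\int_{I_j}\Phi\Big)^{-1/2}\int_{I_j}\Phi\sqrt f .
\]
We have $|\mu(f)-\mu(g)|\lesssim\sqrt n\,\|f-g\|_2$. For $\lambda,\bar\lambda\in\cM$, the oscillations of $\sqrt\lambda-\sqrt{\bar\lambda}$ over the $I_j$ have a bounded sum. Hence
\[
\|\lambda-\bar\lambda\|_1\lesssim n^{-1/2}|\mu(\lambda)-\mu(\bar\lambda)|+1/m .
\]
Take an $n^{-1}$-net of $\cH$ in $L_2$ of polynomial size. Reject $H_0$ if
\[
|y-\mu(\bar\lambda)|^2>m+s_n\sqrt m\qquad\text{for every $\bar\lambda$ in the net.}
\]
Under $H_0$, some net point has $|\mu(f_\theta)-\mu(\bar\lambda)|^2\lesssim\log^2n=o(\sqrt m)$, so the probability of rejection tends to zero. Under $H_1$, every net point has $D^2:=|\mu(f_\theta)-\mu(\bar\lambda)|^2\gtrsim s_n^2\sqrt m$. Except with probability $e^{-D^2/32}$, we have $|y-\mu(\bar\lambda)|^2\ge|\zeta|^2+D^2/2$. A union bound over the net and $|\zeta|^2=m+O_P(\sqrt m)$ show that the power tends to one uniformly.

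\textbf{Step 2.} Suppose that $s_n\to0$. We may assume that $r_n>0$. Fix $\beta_0$ and a nonzero smooth function $\psi$ supported in $(0,1)$. With small constants $c,c'>0$ and $m=\lfloor c'/r_n\rfloor$, define
\[
\sqrt{\lambda_x(t)}=\sqrt{\lambda_*(t)}+\frac cm\sum_{j=1}^mx_j\,\psi(mt-j+1),\qquad x\in\{-1,1\}^m .
\]
For small $c$, these functions are decreasing, take values in $[a,b]$, and have Lipschitz constant at most $\omega(1)$. So they belong to $\cM$.

Two of them at Hamming distance $l$ are at $L_1$-distance of order $l/m^2$. For small $c'$, those in a given $L_1$-ball of radius $2c'/m$ are therefore within Hamming distance $m/4$ of each other. They make up a fraction at most $e^{-m/8}$ of all the $\lambda_x$. The $r_n$-neighbourhood of $\cH$ is covered by $O(m^k)$ such balls. Thus all but a vanishing fraction of the $\lambda_x$ belong to $H_1$.

By Theorem~\ref{th:local} with centre $(\beta_0,\lambda_*)$, it suffices to work in $\cW_n$. There the $\chi^2$-divergence of the uniform mixture over $x$ from the law under $\lambda_*$ is $\prod_j\cosh(D_j^2)-1$, where
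\[
D_j^2=\frac{4nc^2}{m^2}\int\Phi(t)\,\psi(mt-j+1)^2\,\dd t\lesssim\frac n{m^3}.
\]
This divergence is at most $\exp\{O(n^2/m^5)\}-1$, which tends to zero. Hence the minimax sum of the error probabilities tends to one. \qed

\end{document}
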